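\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ccB}{\mathscr{B}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\begin{document}

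\title{The continuous Anderson hamiltonian in $d\le 3$\\ via Gaussian concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Labb\'e's theorem that the renormalised Anderson hamiltonian with mollified white noise potential converges on $(-L,L)^d$, $d\le 3$, under Dirichlet or periodic boundary conditions. The proof involves no expansion in powers of the noise and no renormalised product of distributions. We conjugate the operator by the exponential of the solution of a massive elliptic KPZ equation, and we control this solution with the maximum principle, an $L^4$ estimate for the Laplacian and Gaussian concentration. The left tail estimates on the eigenvalues follow from the same argument.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the random Schr\"odinger operator
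\begin{equation}\label{Eq:Hamiltonian}
\cH = -\Delta + \xi \quad\mbox{ on } (-L,L)^d\;,\qquad d\in\{1,2,3\}\;,
\end{equation}
known as the continuous Anderson hamiltonian. Its potential $\xi$ is a white noise, and its boundary conditions (b.c.) are Dirichlet or periodic.

\medskip

Since $\xi$ is a distribution, \eqref{Eq:Hamiltonian} is only a formal expression. For $d=1$ the quadratic form $\int |\nabla u|^2+\xi u^2$ makes sense on $H^1$, and Fukushima and Nakao~\cite{FN} used it to define the operator. For $d=2,3$ it does not, and the lowest eigenvalue associated with a mollified potential $\xi_\epsilon$ goes to $-\infty$ as $\epsilon\downarrow 0$. One therefore looks for deterministic constants $C_\epsilon$ such that
$$ \cH_\epsilon := -\Delta+\xi_\epsilon+C_\epsilon $$
has a limit. This was achieved with paracontrolled calculus by Allez and Chouk~\cite{AC} on the two-dimensional torus, and by Gubinelli, Ugurcan and Zachhuber~\cite{GUZ} on the three-dimensional one. Labb\'e~\cite{Lab} covered all $d\le 3$ and both b.c.~with regularity structures.

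The analytical side of these constructions has since been much simplified by the substitution $u=e^Wv$, which Hairer and Labb\'e~\cite{HL} had used for the parabolic Anderson model and which also appears in~\cite{GUZ}. Matsuda and van Zuijlen~\cite{MvZ} built the quadratic form on bounded domains in this way, with stochastic estimates taken from regularity structures. The simplest construction that we know of is that of Mouzard and Ouhabaz~\cite{MO}, on the torus. For $d=3$ they take $W=X+Y$, where $X$ is linear and $Y$ is quadratic in $\xi$, and they rely on the convergence in Besov spaces of renormalised versions of $|\nabla X|^2$, $\nabla X\cdot\nabla Y$ and $|\nabla Y|^2$. All these works, as well as the recent flow approach of~\cite{FMM}, require the construction of a list of singular polynomials of the noise. Our purpose is to show that this step can be dispensed with.

\medskip

The setting is that of~\cite{Lab}. The noise $\xi$ is a white noise on $\R^d$ in the Dirichlet case, and a $2L$-periodic white noise in the periodic case. The mollifier $\rho$ is smooth and even, has integral $1$ and vanishes outside the unit ball. We write $\rho_\epsilon := \epsilon^{-d}\rho(\cdot/\epsilon)$ and $\xi_\epsilon := \xi*\rho_\epsilon$. The following statement contains~\cite[Theorem 1]{Lab}.

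\begin{theorem}\label{Th:Main}
Let $d\in\{1,2,3\}$ and $L>0$, and impose Dirichlet or periodic b.c. There are deterministic constants $C_\epsilon$ and a random self-adjoint operator $\cH$ on $L^2((-L,L)^d)$, bounded below and with compact resolvent, such that $e^{-\cH_\epsilon}\to e^{-\cH}$ in operator norm, in probability, as $\epsilon\downarrow 0$. In particular $\cH$ has pure point spectrum, and its eigenvalues and eigenfunctions $(\lambda_n,\varphi_n)_{n\ge 1}$ are the limits in probability of those of $\cH_\epsilon$, denoted by $(\lambda_{\epsilon,n},\varphi_{\epsilon,n})_{n\ge 1}$.
\end{theorem}

\begin{remark}\label{Remark:CV}
Eigenvalues are listed in non-decreasing order and may be multiple. Let $\Pi_n$ be the orthogonal projection on the span of $\varphi_1,\ldots,\varphi_n$, and define $\Pi_{\epsilon,n}$ likewise. Convergence of the eigenfunctions means that $\|\Pi_{\epsilon,n}-\Pi_n\|\to 0$ for every $n$ such that $\lambda_n<\lambda_{n+1}$. This norm dominates the Hausdorff distance between the unit balls of the two spans, which is the quantity considered in~\cite{Lab}.
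\end{remark}

\begin{remark}
We show in Subsection \ref{Subsec:Constants} that the same constants can be used for all $L$ and both b.c., that they are of order $|\log\epsilon|$ for $d=2$ and $1/\epsilon$ for $d=3$, and that one may take $C_\epsilon=-\E[\lambda_1(-\Delta+\xi_\epsilon)]$. The method does not produce their precise expansion, which is computed in~\cite{Lab} and plays no role here.
\end{remark}

The proof also yields the second theorem of~\cite{Lab}. Sharp constants in this estimate were later found by Hsu and Labb\'e~\cite{HsuLab}.

\begin{theorem}\label{Th:Tail}
For every $n\ge 1$ there are $c_1>c_2>0$ such that, for all large $x$,
$$ e^{-c_1x^{2-d/2}}\le \P(\lambda_n<-x)\le e^{-c_2x^{2-d/2}}\;.$$
\end{theorem}

Let us describe the argument. For a smooth potential $V$ on a torus and a mass $a\ge 1$, we solve exactly the elliptic KPZ equation
\begin{equation}\label{Eq:KPZ}
aW-\Delta W-|\nabla W|^2+V=0\;.
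\end{equation}
The substitution $u=e^Wv$ turns the quadratic form of $-\Delta+V$ into $\int e^{2W}(|\nabla v|^2-aWv^2)$. Neither $V$ nor any derivative of $W$ is left, so it is enough to control $W$ as a continuous function when $V=\xi_\epsilon+C_\epsilon$. The substitution preserves $H^1_0$, so Dirichlet b.c.~require no further work.

The difference of two solutions $W_1,W_2$ of \eqref{Eq:KPZ} solves a linear equation in divergence form, whose only coefficient is $e^{W_1+W_2}$. Consequently, among solutions with small oscillation, $V\mapsto W$ is Lipschitz from $L^2$ to a H\"older space, with a constant that vanishes as $a\to\infty$. This is where $d\le 3$ matters. As $L^2$ is the Cameron--Martin space of the noise, Gaussian concentration shows that a solution with small oscillation is likely to be very close to a deterministic constant. The reasoning looks circular, but the maximum principle shows that halving $a$ at most doubles the oscillation, so one can argue by induction downwards from $a=\infty$. The deterministic constant is essentially $C_\epsilon/a$, and it never has to be computed.

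The same concentration lemma, applied to the difference between two mollifications, gives a Cauchy estimate on an event of probability $3/4$. Almost every realisation of the noise differs from a point of this event by a function in $L^2$, and such a function is a classical perturbation of the quadratic form.

\medskip

Several of these ideas have precedents. Approximate solutions of \eqref{Eq:KPZ} underlie~\cite{GUZ,MvZ,MO}, and Zachhuber~\cite{Zach} takes their existence as a hypothesis. Combining a massive term, estimates on a linearised equation and concentration of measure is familiar in stochastic homogenisation~\cite{GO}, and Otto and Weber~\cite{OW} did so for a nonlinear stochastic PDE. Letting the counterterm fix the mean, while a Poincar\'e inequality controls the fluctuations, is the principle behind the tightness result of Chatterjee and Dunlap~\cite{CD} for the KPZ equation and behind the estimates on models in~\cite{LOTT}. Concentration from bounds that hold only on a good event is used for KPZ-type equations in~\cite{CSZ} and in~\cite[Section 2.4]{Univ}, the latter by comparing two good realisations. Enlarging an event by a Cameron--Martin ball is the mechanism of the generalised Fernique theorem~\cite{FO}. To our knowledge, what is new is the use of such tools on the exact solution of \eqref{Eq:KPZ} to construct $\cH$, together with the induction on the mass and the self-normalised Lemma \ref{Lemma:Conc}, which gives convergence and not only tightness.

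\subsection*{Organisation of the article}
Section \ref{Sec:Det} contains the deterministic estimates on \eqref{Eq:KPZ}, and Section \ref{Sec:Conc} the probabilistic ones. Neither depends on the b.c. Theorems \ref{Th:Main} and \ref{Th:Tail} are proved in Section \ref{Sec:Anderson}. Apart from basic facts on Sobolev spaces, elliptic regularity and quadratic forms, we use Mikhlin's multiplier theorem, the Gaussian isoperimetric inequality, Kolmogorov's criterion and, for Theorem \ref{Th:Tail}, the Cameron--Martin formula. Each is recalled where it is needed.

\subsection*{Notations}
We work with real functions on the torus $\T:=(\R/\ell\Z)^d$. The b.c.~are encoded by a set $D\subset\T$ and a closed subspace $\cV$ of $H^1(\T)$.
\begin{itemize}
\item Periodic case: $\ell=2L$, $D=\T$ and $\cV=H^1(\T)$.
\item Dirichlet case: $\ell>2L$ is arbitrary, $D=(-L,L)^d$ and $\cV=H^1_0(D)$. We replace $\xi$ by the periodic extension of its restriction to $(-\ell/2,\ell/2)^d$. This leaves $\xi_\epsilon$ unchanged on $D$ when $\epsilon<\ell/2-L$.
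\end{itemize}
In both cases $\xi$ is now a white noise on $\T$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $[\,\cdot\,]_\alpha$ for the $\alpha$-H\"older seminorm, and
$$ \|f\|_{\cC^\alpha}:=\|f\|_\infty+[f]_\alpha\;,\qquad \osc f:=\max f-\min f\;,\qquad h_\epsilon:=h*\rho_\epsilon\;.$$
The constants implicit in $\lesssim$, and those denoted by $C$, depend only on $d,L,\ell,\rho$. Since $|\hat\rho(k)-1|\lesssim 1\wedge|k|\le|k|^{1/8}$, we have
\begin{equation}\label{Eq:Mollif}
\|h_\epsilon\|_2\lesssim\|h\|_2\;,\qquad \|h_\epsilon-h_\eta\|_{H^{-1/8}}\lesssim\epsilon^{1/8}\|h\|_2\;,\qquad 0<\eta\le\epsilon\le 1\;.
\end{equation}

\section{The deterministic setting}\label{Sec:Det}

In this section, all the given functions are smooth on $\T$ and $a\ge 1$ is arbitrary.

\subsection{The elliptic KPZ equation}

\begin{lemma}\label{Lemma:KPZ}
Equation \eqref{Eq:KPZ} has a unique smooth solution $W^{(a)}(V)$. Moreover
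\begin{equation}\label{Eq:MaxPrinciple}
\|W^{(a)}(V)-W^{(a)}(\bar V)\|_\infty\le \frac1a\|V-\bar V\|_\infty\;,\qquad \osc W^{(a)}(V)\le 2\osc W^{(2a)}(V)\;.
\end{equation}
\end{lemma}
\begin{proof}
In terms of $w=e^W$, the equation reads $-\Delta w=f(\cdot,w)$ with $f(x,w):=-(V(x)+a\log w)w$. The constants $w_\pm:=\exp(\pm\|V\|_\infty/a)$ satisfy $f(\cdot,w_-)\ge 0\ge f(\cdot,w_+)$, so the method of sub- and supersolutions applies. Namely, take $\mu>0$ such that $\mu w+f(x,w)$ is increasing in $w\in[w_-,w_+]$. Starting from $w_-$, the iterates of $w\mapsto(\mu-\Delta)^{-1}(\mu w+f(\cdot,w))$ increase and stay below $w_+$. Their limit is a solution, which is smooth by elliptic regularity.

Let $W$ and $\bar W$ be solutions with data $(a,V)$ and $(\bar a,\bar V)$. At a maximum point of $W-\bar W$ we have $\nabla W=\nabla\bar W$ and $\Delta W\le\Delta\bar W$, and therefore
$$ aW+V\le\bar a\bar W+\bar V\;.$$
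The opposite inequality holds at a minimum point. With $\bar a=a$, this gives uniqueness and the first bound. With $\bar a=2a$ and $\bar V=V$, it gives $\min\bar W\le W-\bar W\le\max\bar W$, whence the second bound.
\end{proof}

Note that $W^{(a)}(0)=0$, and that $W^{(a)}(V+ac)=W^{(a)}(V)-c$ for every $c\in\R$.

\subsection{Dependence on the potential}

\begin{proposition}\label{Prop:Lip}
There exists $\theta\in(0,1]$, depending only on $d$ and $\ell$, with the following properties.
\begin{enumerate}
\item If $W_1:=W^{(a)}(V)$ and $W_2:=W^{(a)}(V+h)$ satisfy $\osc W_i\le\theta$, then
\begin{equation}\label{Eq:Lip1}
\|W_1-W_2\|_{\cC^{1/4}}\lesssim a^{-1/8}\|h\|_2\;.
\end{equation}
\item If in addition $\bar W_1:=W^{(a)}(\bar V)$ and $\bar W_2:=W^{(a)}(\bar V+\bar h)$ satisfy $\osc\bar W_i\le\theta$ and $[\bar W_i]_{1/5}\le 1$, then
\begin{equation}\label{Eq:Lip2}
\|(W_1-\bar W_1)-(W_2-\bar W_2)\|_{\cC^{1/4}}\lesssim a^{-1/8}\|h\|_2\sum_{i=1,2}\osc(W_i-\bar W_i)+\|h-\bar h\|_{H^{-1/8}}\;.
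\end{equation}
\end{enumerate}
\end{proposition}

The proof rests on a linear estimate, obtained by the perturbation argument of Meyers~\cite{Meyers}. Set
$$ \cL_m\phi:=am\phi-\dive(m\nabla\phi)\;,\qquad \tn{\phi}:=\sqrt a\,\|\phi\|_4+\|\nabla\phi\|_4\;,\qquad \tn{g}_*:=\tn{(a-\Delta)^{-1}g}\;.$$
Since $d\le 3$, Morrey's inequality gives $\|\phi\|_{\cC^{1/4}}\lesssim\tn{\phi}$.

\begin{lemma}\label{Lemma:Linear}
There exists $K$, depending only on $d$ and $\ell$, such that
\begin{align}
\tn{\cL_m\phi}_*&\le K\|m\|_\infty\tn{\phi}\;,\label{Eq:Lin1}\\
\tn{\phi}&\le 2\,\tn{\cL_m\phi}_*\qquad\mbox{ if }\|m-1\|_\infty\le 1/(2K)\;,\label{Eq:Lin2}\\
\tn{mg}_*&\le K\min\big(a^{-1/8}\|m\|_\infty\|g\|_2\,,\;\|m\|_{\cC^{1/5}}\|g\|_{H^{-1/8}}\big)\;.\label{Eq:Lin3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop:Lip}]
Choose $\theta\le 1$ such that $e^{2\theta}-1\le 1/(2K)$. Subtracting the two equations, we find that $\phi:=W_1-W_2$ satisfies $a\phi-\Delta\phi-\nabla(W_1+W_2)\cdot\nabla\phi=h$. Equivalently,
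$$ \cL_m\phi=mh\;,\qquad m:=\exp\big(W_1+W_2-W_1(0)-W_2(0)\big)\;.$$
As $|\log m|\le 2\theta$, the bounds \eqref{Eq:Lin2} and \eqref{Eq:Lin3} give $\tn{\phi}\lesssim a^{-1/8}\|h\|_2$. This proves \eqref{Eq:Lip1}.

Define $\bar\phi$ and $\bar m$ in the same way from $\bar W_1,\bar W_2$. Then
$$ \cL_{\bar m}(\phi-\bar\phi)=\cL_{\bar m-m}\phi+(m-\bar m)h+\bar m(h-\bar h)\;.$$
Since $\|\bar m\|_{\cC^{1/5}}\lesssim 1$, Lemma \ref{Lemma:Linear} yields
$$ \tn{\phi-\bar\phi}\lesssim\|m-\bar m\|_\infty\big(\tn{\phi}+a^{-1/8}\|h\|_2\big)+\|h-\bar h\|_{H^{-1/8}}\;.$$
The bound on $\tn{\phi}$ and the inequality $\|m-\bar m\|_\infty\lesssim\sum_i\osc(W_i-\bar W_i)$ now give \eqref{Eq:Lip2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma:Linear}]
By Mikhlin's theorem and transference~\cite[Theorems 6.2.7 and 4.3.7]{Grafakos}, a smooth symbol $p$ on $\R^d$ such that $|\partial^\beta p(k)|\le N|k|^{-|\beta|}$ for $|\beta|\le d+1$ defines a Fourier multiplier on $L^4(\T)$ of norm $\lesssim N$. This condition is invariant under dilations. Hence
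$$ a(a-\Delta)^{-1}\;,\qquad\sqrt a\,\partial_i(a-\Delta)^{-1}\;,\qquad\partial_i\partial_j(a-\Delta)^{-1}$$
are bounded on $L^4(\T)$ uniformly in $a$. Applying them to $m\sqrt a\,\phi$ and $m\,\partial_j\phi$ gives \eqref{Eq:Lin1}. Since $\cL_1=a-\Delta$, we deduce that
$$ \tn{\phi}=\tn{\cL_m\phi+\cL_{1-m}\phi}_*\le\tn{\cL_m\phi}_*+K\|m-1\|_\infty\tn{\phi}\;,$$
and \eqref{Eq:Lin2} follows. Next, the embedding $H^{3/4}\subset L^4$, valid for $d\le 3$, and Plancherel's identity give
$$ \tn{g}_*\lesssim\|(a-\Delta)^{-1/2}g\|_{H^{3/4}}\lesssim\|(a-\Delta)^{-1/8}g\|_2\lesssim\min\big(a^{-1/8}\|g\|_2,\|g\|_{H^{-1/8}}\big)\;.$$
For \eqref{Eq:Lin3} it remains to see that multiplication by $m$ has norm $\lesssim\|m\|_{\cC^{1/5}}$ on $H^{-1/8}$, or by duality on $H^{1/8}$. This follows from the expression $\iint|f(x)-f(y)|^2|x-y|^{-d-1/4}\,dx\,dy$ for the squared seminorm of $H^{1/8}$, because $|x|^{2/5-d-1/4}$ is integrable on $\T$.
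\end{proof}

\section{Concentration and renormalisation}\label{Sec:Conc}

\subsection{A concentration lemma}

We realise $\xi$ as the canonical variable on $\Omega:=H^{-2}(\T)$, endowed with the completed law $\P$ of white noise. Thus $\xi_\epsilon$ is smooth for every $\xi\in\Omega$. The Cameron--Martin space of $\P$ is $L^2(\T)$, and we let $\ccB_r$ be its closed centred ball of radius $r$. We need two classical results.

The first is the Gaussian isoperimetric inequality~\cite{Borell,ST}. With $\Phi$ the standard normal distribution function, it states that a Borel set $A$ with $\P(A)=\Phi(t)$ satisfies $\P(A+\ccB_r)\ge\Phi(t+r)$. By log-concavity, $\Phi(t)\Phi(-t-r)\le\Phi(-r/2)^2\le e^{-r^2/4}$. Hence
\begin{equation}\label{Eq:TwoSets}
\P(A)\,\P(A')\le e^{-r^2/4}\qquad\mbox{ whenever } A'\cap(A+\ccB_r)=\emptyset\;.
\end{equation}

The second is Kolmogorov's criterion~\cite[Theorem I.2.1]{RY}. Fix $p:=64$, so that $1/4-d/p>1/5$. If a continuous random field $Y$ on $\T$ satisfies $\E[|Y(x)-Y(y)|^p]^{1/p}\le\delta|x-y|^{1/4}$ for all $x,y$, then $\E\big[[Y]_{1/5}\big]\lesssim\delta$.

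\medskip

The reflections $\sigma_zf:=f(z-\cdot)$, $z\in\T$, act on $\Omega$ and preserve $\P$. They will provide the centring in the next lemma, which therefore needs no information outside the event $A$, nor any lower bound on its probability.

\begin{lemma}\label{Lemma:Conc}
Let $A\subset\Omega$, $Z:\Omega\to(0,\infty)$ and $F:\Omega\to\cC(\T)$ be Borel, and assume that $\sigma_zA=A$, $Z_{\sigma_z\xi}=Z_\xi$ and $F_{\sigma_z\xi}=\sigma_zF_\xi$ for all $z$ and $\xi$. Suppose that, for some $\delta>0$,
\begin{equation}\label{Eq:HypConc}
\|F_\xi-F_\zeta\|_{\cC^{1/4}}\le\delta\,\|\xi-\zeta\|_2\,(Z_\xi+Z_\zeta)
\end{equation}
for all $\xi,\zeta\in A$ such that $\xi-\zeta\in L^2$. Then there is a deterministic $s\in\R$ such that
$$ \P\big(A\cap\{\|F-s\|_{\cC^{1/5}}>Z\}\big)\lesssim\delta\;.$$
\end{lemma}
\begin{proof}
Let $f$ be a real Borel function on $\Omega$ such that $|f_\xi-f_\zeta|\le\kappa\|\xi-\zeta\|_2(Z_\xi+Z_\zeta)$ for $\xi,\zeta$ as in the statement, and let $t>0$. If $f_\xi>tZ_\xi$ and $f_\zeta<-tZ_\zeta$, then $\|\xi-\zeta\|_2>t/\kappa$. By \eqref{Eq:TwoSets},
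\begin{equation}\label{Eq:Product}
\P\big(A\cap\{f>tZ\}\big)\;\P\big(A\cap\{f<-tZ\}\big)\le e^{-t^2/(4\kappa^2)}\;.
\end{equation}

\textit{Increments.} Take $f=F(x)-F(y)$ and $\kappa=\delta|x-y|^{1/4}$. The reflection $\sigma_{x+y}$ exchanges the two events in \eqref{Eq:Product}, so they have the same probability. The field $Y:=\un_AF/Z$ therefore satisfies
$$ \P\big(|Y(x)-Y(y)|>t\big)\le 2\exp\Big(-\frac{t^2}{8\delta^2|x-y|^{1/2}}\Big)\;,\qquad t>0\;,$$
and Kolmogorov's criterion gives $\E\big[[Y]_{1/5}\big]\lesssim\delta$.

\textit{Value at the origin.} Take $f=F(0)-s$, $\kappa=\delta$ and $t=1/2$. Set $q:=e^{-1/(32\delta^2)}\lesssim\delta$ and
$$ I_\pm:=\Big\{s\in\R:\;\P\big(A\cap\{\pm(F(0)-s)>Z/2\}\big)\le q\Big\}\;.$$
By \eqref{Eq:Product}, these two sets cover $\R$. They are closed by Fatou's lemma, and $I_\pm$ contains $s$ when $\pm s$ is large. Since $\R$ is connected, they have a common point $s$.

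Finally, $\|F-s\|_{\cC^{1/5}}\le|F(0)-s|+C[F]_{1/5}$. The probability that $A$ occurs and the first term exceeds $Z/2$ is at most $2q$. For the second term, this probability is $\lesssim\delta$ by Markov's inequality applied to $[Y]_{1/5}$.
\end{proof}

\subsection{The renormalised solution}

\begin{proposition}\label{Prop:Renorm}
There exist $a,M\ge 1$ and constants $(C_\epsilon)_{\epsilon\in(0,1]}$, depending only on $d,\ell,\rho$, such that the following holds for $U_\epsilon:=W^{(a)}(\xi_\epsilon+C_\epsilon)$. For all $0<\eta\le\epsilon\le 1$, the event
$$ B_{\epsilon,\eta}:=\Big\{\|U_\epsilon\|_{\cC^{1/5}}\le M\;,\quad\|U_\eta\|_{\cC^{1/5}}\le M\;,\quad\|U_\epsilon-U_\eta\|_\infty\le M\epsilon^{1/8}\Big\}$$
has probability at least $3/4$.
\end{proposition}
\begin{proof}
Write $W^{(a)}_\epsilon:=W^{(a)}(\xi_\epsilon)$. By Lemma \ref{Lemma:KPZ}, this is a continuous map from $\Omega$ to $\cC(\T)$. It commutes with the reflections, by uniqueness and because $\rho$ is even. The symmetry assumptions of Lemma \ref{Lemma:Conc} will thus be met in both applications below.

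\smallskip

\textit{Uniform bound.} Fix $\epsilon$ and let $A^{(a)}:=\{\osc W^{(a)}_\epsilon\le\theta\}$. By \eqref{Eq:Lip1} and \eqref{Eq:Mollif}, condition \eqref{Eq:HypConc} holds on $A^{(a)}$ with $F=W^{(a)}_\epsilon$, $Z=\theta/4$ and $\delta=Ca^{-1/8}$. We obtain numbers $s^{(a)}_\epsilon$ such that
$$ \P\big(A^{(a)}\setminus E^{(a)}_\epsilon\big)\lesssim a^{-1/8}\;,\qquad\mbox{where}\quad E^{(a)}_\epsilon:=\big\{\|W^{(a)}_\epsilon-s^{(a)}_\epsilon\|_{\cC^{1/5}}\le\theta/4\big\}\;.$$
On $E^{(2a)}_\epsilon$ we have $\osc W^{(2a)}_\epsilon\le\theta/2$, so $E^{(2a)}_\epsilon\subset A^{(a)}$ by \eqref{Eq:MaxPrinciple}. Consequently
$$ \P(A^{(a)})\ge\P(A^{(2a)})-Ca^{-1/8}\;.$$
We apply this inequality to $a,2a,4a,\ldots$ and sum the geometric series. Since $\epsilon$ is fixed and $\|W^{(b)}_\epsilon\|_\infty\le\|\xi_\epsilon\|_\infty/b$, we have $\P(A^{(b)})\to 1$ as $b\to\infty$. We conclude that $\P(A^{(a)})\ge 1-Ca^{-1/8}$, and then that
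\begin{equation}\label{Eq:Apriori}
\P(E^{(a)}_\epsilon)\ge 1-Ca^{-1/8}\;,
\end{equation}
where $C$ depends neither on $a\ge 1$ nor on $\epsilon$.

\smallskip

\textit{Comparison of two mollifications.} Let $\eta\le\epsilon$, $A:=E^{(a)}_\epsilon\cap E^{(a)}_\eta$ and $F:=W^{(a)}_\epsilon-W^{(a)}_\eta$. Take $\xi,\zeta\in A$ such that $h:=\zeta-\xi\in L^2$. We apply \eqref{Eq:Lip2} to the potentials $\xi_\epsilon,\xi_\eta$ and the increments $h_\epsilon,h_\eta$. Together with \eqref{Eq:Mollif}, this gives
$$ \|F_\xi-F_\zeta\|_{\cC^{1/4}}\lesssim a^{-1/8}\|h\|_2\big(\osc F_\xi+\osc F_\zeta+(a\epsilon)^{1/8}\big)\;.$$
This is \eqref{Eq:HypConc} with $Z:=\frac14\big(\osc F+(a\epsilon)^{1/8}\big)$ and $\delta=Ca^{-1/8}$. By Lemma \ref{Lemma:Conc} and \eqref{Eq:Apriori}, there are a number $s_{\epsilon,\eta}$ and an event $G_{\epsilon,\eta}\subset A$, of probability at least $1-Ca^{-1/8}$, on which
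$$ \|F-s_{\epsilon,\eta}\|_\infty\le Z\le\tfrac12\|F-s_{\epsilon,\eta}\|_\infty+\tfrac14(a\epsilon)^{1/8}\;.$$
We now fix $a$ so large that $\P(G_{\epsilon,\eta})\ge 3/4$ for all $\eta\le\epsilon$, and we drop it from the notation. On $G_{\epsilon,\eta}$ we have
\begin{equation}\label{Eq:Good}
\|W_\epsilon-s_\epsilon\|_{\cC^{1/5}}\le 1\;,\qquad\|W_\eta-s_\eta\|_{\cC^{1/5}}\le 1\;,\qquad\|W_\epsilon-W_\eta-s_{\epsilon,\eta}\|_\infty\le(a\epsilon)^{1/8}\;.
\end{equation}

\textit{Choice of the constants.} Let $\nu\le\eta\le\epsilon$. The events $G_{\epsilon,\eta}$, $G_{\epsilon,\nu}$ and $G_{\eta,\nu}$ have a common point, since each has probability at least $3/4$. Evaluating \eqref{Eq:Good} at this point, we get the deterministic bounds
$$ |s_{\epsilon,\nu}+s_\nu-s_\epsilon|\le 2+a^{1/8}\;,\qquad|s_{\epsilon,\nu}-s_{\eta,\nu}-s_{\epsilon,\eta}|\le 3(a\epsilon)^{1/8}\;.$$
Hence $c_\epsilon:=\limsup_{\nu\downarrow 0}(s_{\epsilon,\nu}+s_\nu)$ is finite and satisfies
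$$ |c_\epsilon-s_\epsilon|\le 2+a^{1/8}\;,\qquad|c_\epsilon-c_\eta-s_{\epsilon,\eta}|\le 3(a\epsilon)^{1/8}\;.$$
Set $C_\epsilon:=ac_\epsilon$, so that $U_\epsilon=W_\epsilon-c_\epsilon$. By \eqref{Eq:Good}, $G_{\epsilon,\eta}\subset B_{\epsilon,\eta}$ with $M:=4a^{1/8}$.
\end{proof}

\section{The Anderson hamiltonian}\label{Sec:Anderson}

From here on, $a$, $M$ and $C_\epsilon$ are those of Proposition \ref{Prop:Renorm}.

\subsection{The quadratic forms}

For $R\ge 1$, we introduce the set
$$ \cK_R:=\big\{(U,Q):\;\|U\|_{\cC^{1/5}}\le M\;,\;\|Q\|_2\le R\big\}\;,$$
with the distance $\|U-\bar U\|_\infty+\|Q-\bar Q\|_{H^{-1/8}}$. It is compact by the theorems of Arzel\`a--Ascoli and Rellich. To $(U,Q)\in\cK_R$ we associate the quadratic form on $L^2(D)$ with dense domain $e^U\cV$ given by
\begin{equation}\label{Eq:Form}
\cE(e^Uv):=\int_De^{2U}\big(|\nabla v|^2+Qv^2\big)\;,\qquad v\in\cV\;.
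\end{equation}

\begin{lemma}\label{Lemma:Forms}
This form is closed and bounded below. The associated self-adjoint operator $\cH[U,Q]$ has compact resolvent, and its lowest eigenvalue is at most $CR^{4/(4-d)}$ in absolute value. The map $(U,Q)\mapsto e^{-\cH[U,Q]}$ is continuous on $\cK_R$ for the operator norm.
\end{lemma}
\begin{proof}
For $z>0$, define a bounded operator $\cA$ from $\cV$ to its dual by
$$ \langle\cA v,w\rangle:=\int_De^{2U}\big(\nabla v\cdot\nabla w+(Q+z)vw\big)\;.$$
The embedding $H^{d/4}\subset L^4$ and interpolation give
$$ \Big|\int_De^{2U}Qv^2\Big|\lesssim R\|v\|_4^2\lesssim R\,\|v\|_{H^1}^{d/2}\|v\|_2^{2-d/2}\;.$$
By Young's inequality, if $z=CR^{4/(4-d)}$ with $C$ large, then $\langle\cA v,v\rangle\ge\frac12e^{-2M}\|v\|_{H^1}^2$ for all $(U,Q)\in\cK_R$. Hence the form is closed and bounded below by $-z$, the inverses $\cA^{-1}$ are uniformly bounded, and
$$ (\cH[U,Q]+z)^{-1}=e^U\cA^{-1}e^U\;.$$
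This operator is compact because $\cV$ embeds compactly in $L^2(D)$. Inserting a fixed $v\ne 0$ in \eqref{Eq:Form} shows that the lowest eigenvalue is at most $CR$.

We turn to continuity. The bound on multiplication in the proof of Lemma \ref{Lemma:Linear} holds for any $m\in\cC^{1/5}$, so $e^{2U}Q\in H^{-1/8}$ is a continuous function of $(U,Q)\in\cK_R$. Moreover, Sobolev's embeddings give
$$ \|vw\|_{H^{1/8}}\lesssim\|vw\|_{W^{1,3/2}}\lesssim\|v\|_{H^1}\|w\|_{H^1}\;.$$
It follows that $\cA$ is norm continuous on $\cK_R$, and then so are $\cA^{-1}$ and $(\cH[U,Q]+z)^{-1}$. Finally, $e^{-\cH[U,Q]}$ is the image of this resolvent under the function $t\mapsto e^{z-1/t}$, which extends continuously to $[0,\infty)$.
\end{proof}

These forms are linked to $\cH_\epsilon$ by the ground state transform. Suppose that $\xi=\zeta+h$ with $\zeta\in\Omega$ and $h\in L^2$. Let $U_\epsilon^\zeta$ be the value of $U_\epsilon$ at $\zeta$, and set $w:=\exp U^\zeta_\epsilon$. This function is smooth and positive, so $w\cV=\cV$. By \eqref{Eq:KPZ}, it satisfies $(-\Delta+\zeta_\epsilon+C_\epsilon)w=-aU^\zeta_\epsilon w$. Integrating the identity $|\nabla(wv)|^2=w^2|\nabla v|^2+\nabla w\cdot\nabla(wv^2)$ by parts over $\T$, we obtain for all $v\in\cV$
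$$ \int_D|\nabla(wv)|^2+(\xi_\epsilon+C_\epsilon)(wv)^2=\int_Dw^2\big(|\nabla v|^2+(h_\epsilon-aU^\zeta_\epsilon)v^2\big)\;.$$
In other words,
\begin{equation}\label{Eq:Rep}
\cH_\epsilon=\cH\big[U^\zeta_\epsilon\,,\,h_\epsilon-aU^\zeta_\epsilon\big]\qquad\mbox{ whenever }\xi=\zeta+h\;.
\end{equation}

\subsection{Construction of the operator}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
The operator $T_\epsilon:=e^{-\cH_\epsilon}$ depends continuously on $\xi$, so it is a random variable in the separable Banach space of compact operators on $L^2(D)$. Let $r\ge 1$ and $\eta\le\epsilon$. By Proposition \ref{Prop:Renorm} and \eqref{Eq:TwoSets},
$$ \P\big(\xi\notin B_{\epsilon,\eta}+\ccB_r\big)\le 2e^{-r^2/4}\;.$$
If $\xi=\zeta+h$ with $\zeta\in B_{\epsilon,\eta}$ and $h\in\ccB_r$, then \eqref{Eq:Rep} and \eqref{Eq:Mollif} show that $\cH_\epsilon$ and $\cH_\eta$ are associated with two points of $\cK_{Cr}$ at distance $\lesssim r\epsilon^{1/8}$. The map of Lemma \ref{Lemma:Forms} is uniformly continuous on this compact set. Hence, for every $t>0$,
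$$ \limsup_{\epsilon\downarrow 0}\;\sup_{\eta\le\epsilon}\;\P\big(\|T_\epsilon-T_\eta\|>t\big)\le 2e^{-r^2/4}\;.$$
As $r$ is arbitrary, $T_\epsilon$ is Cauchy in probability and converges to some $T$.

Let $\cT_r$ be the image of $\cK_{Cr}$ under the map of Lemma \ref{Lemma:Forms}. It is compact, hence closed, so the first of the two bounds
\begin{equation}\label{Eq:Tight}
\P(T_\epsilon\notin\cT_r)\le 2e^{-r^2/4}\;,\qquad\P(T\notin\cT_r)\le 2e^{-r^2/4}\;,
\end{equation}
which we have just proved, implies the second. Almost surely, therefore, $T=e^{-\cH[U,Q]}$ for some pair $(U,Q)$. Thus $\cH:=-\log T$ is self-adjoint, bounded below and has compact resolvent.

For the convergence of the spectral data, it suffices to argue along sequences of $\epsilon$ for which $T_\epsilon\to T$ almost surely. The min-max formula gives $|e^{-\lambda_{\epsilon,n}}-e^{-\lambda_n}|\le\|T_\epsilon-T\|$, so $\lambda_{\epsilon,n}\to\lambda_n$ for every $n$. If $\lambda_n<\lambda_{n+1}$, pick a continuous function $\chi$ equal to $0$ near $[0,e^{-\lambda_{n+1}}]$ and to $1$ near $[e^{-\lambda_n},\infty)$. For small $\epsilon$ we have $\Pi_{\epsilon,n}=\chi(T_\epsilon)$, and this converges in norm to $\chi(T)=\Pi_n$.
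\end{proof}

\begin{remark}
Since $(\cH+i)^{-1}$ is a continuous function of $e^{-\cH}$, the convergence also holds in the norm resolvent sense. In the Dirichlet case the shape of $D$ was never used, and the cube can be replaced by any non-empty bounded open set.
\end{remark}

\subsection{Tail estimate}

\begin{proof}[Proof of Theorem \ref{Th:Tail} - upper bound]
By \eqref{Eq:Tight} and Lemma \ref{Lemma:Forms}, $\P(\lambda_1<-Cr^{4/(4-d)})\le 2e^{-r^2/4}$ for all $r\ge 1$. Since $\lambda_n\ge\lambda_1$, it suffices to take $r^2=(x/C)^{2-d/2}$.
\end{proof}

For the lower bound we shift the noise by $n$ disjoint wells, as in~\cite{AC,Lab}. The effect of the shift can be read off from \eqref{Eq:Rep}.

\begin{proof}[Proof of Theorem \ref{Th:Tail} - lower bound]
For large $x$, the set $D$ contains $n$ disjoint balls of radius $2x^{-1/2}$. By scaling, there are smooth non-zero functions $v_1,\ldots,v_n$, supported in the concentric balls of radius $x^{-1/2}$, such that $\|\nabla v_j\|_2^2\lesssim x\|v_j\|_2^2$. Let $h$ be equal to $-\kappa x$ on the larger balls and to $0$ elsewhere. For $\epsilon<x^{-1/2}$, we have $h_\epsilon=-\kappa x$ on the support of each $v_j$.

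Set $B:=B_{\epsilon,\epsilon}$ and let $\xi=\zeta+h$ with $\zeta\in B$. By \eqref{Eq:Rep}, the Rayleigh quotient of $v_j\exp U^\zeta_\epsilon$ for $\cH_\epsilon$ is at most $Cx+aM-\kappa x$. We fix $\kappa$, independently of $x\ge 1$ and $\epsilon$, so that this is at most $-2x$. These $n$ functions have disjoint supports, hence $\lambda_{\epsilon,n}\le-2x$ on $B+h$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
$$ \frac34\le\P(B)=\E\Big[\un_{B+h}\,e^{\langle\xi,h\rangle-\frac12\|h\|_2^2}\Big]\le\P(B+h)^{1/2}\,e^{\frac12\|h\|_2^2}\;.$$
Letting $\epsilon\downarrow 0$, we obtain $\P(\lambda_n\le-2x)\ge\frac12e^{-\|h\|_2^2}$. Since $\|h\|_2^2\lesssim n\,x^{2-d/2}$, the proof is complete.
\end{proof}

\subsection{Some properties of the constants}\label{Subsec:Constants}

This subsection is not needed for the two theorems. For given $L$ and b.c., call a family of constants \textit{admissible} if the conclusion of Theorem \ref{Th:Main} holds with it. By considering the first eigenvalue, one sees that the difference of two admissible families converges as $\epsilon\downarrow 0$. Conversely, adding a convergent family preserves admissibility. In particular, $\cH$ coincides with the operator of~\cite{Lab} up to a deterministic additive constant.

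\begin{proposition}
The family $C_\epsilon$ is admissible for every $L$ and both b.c., and so is $-\E[\lambda_1(-\Delta+\xi_\epsilon)]$. As $\epsilon\downarrow 0$, it is bounded for $d=1$, of order $|\log\epsilon|$ for $d=2$, and of order $1/\epsilon$ for $d=3$.
\end{proposition}
\begin{proof}
The families built on two tori of sizes $\ell$ and $\ell'$ are both admissible for Dirichlet b.c.~when $2L<\ell\wedge\ell'$. Their difference thus converges, which proves the first claim. By \eqref{Eq:Tight} and Lemma \ref{Lemma:Forms}, the variables $\lambda_{\epsilon,1}$ are uniformly integrable. Hence $\E[\lambda_{\epsilon,1}]=C_\epsilon+\E[\lambda_1(-\Delta+\xi_\epsilon)]$ converges, which proves the second.

For the last claim we use periodic b.c. Let $\bar\xi$ be the spatial average of $\xi$, let $X$ solve $\Delta X=\xi_\epsilon-\bar\xi$, and set $J:=\|\nabla X\|_2^2$. With sums over the non-zero frequencies of $\T$, we have
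$$ \E[J]=\sum_k\frac{|\hat\rho(\epsilon k)|^2}{|k|^2}\;,\qquad\mathrm{Var}(J)\lesssim\sum_k|k|^{-4}\lesssim 1\;,\qquad\E\big[|X(x)-X(y)|^2\big]\lesssim|x-y|^{1/2}\;.$$
By Chebyshev's inequality and Kolmogorov's criterion, $B_{\epsilon,\epsilon}$ contains a realisation for which $|J-\E[J]|+\osc X+|\bar\xi|\lesssim 1$. We fix one. For smooth $f$, an integration by parts gives
$$ \langle\cH_\epsilon e^f,e^f\rangle=\int_\T e^{2f}\big(|\nabla f-\nabla X|^2-|\nabla X|^2+\bar\xi+C_\epsilon\big)\;.$$
By \eqref{Eq:Rep} with $h=0$, the left-hand side is at least $-aM\int e^{2f}$ for $f=X$, and at most $aM\int e^{2f}$ for $f=U_\epsilon$. Both functions have oscillation $\lesssim 1$, so
$$ C^{-1}\E[J]-C\le C_\epsilon\le C\,\E[J]+C\;.$$
The series giving $\E[J]$ has the announced order in each dimension.
\end{proof}

\end{document}
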